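# Traversable wormholes without exotic matter in conformal Weyl gravity, for either sign of the coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that fourth-order conformal Weyl gravity admits traversable wormholes that satisfy the null, weak, strong and dominant energy conditions at every point, for either sign of the coupling constant. They are smooth, globally hyperbolic and free of horizons, and they are exactly Minkowski or Schwarzschild outside a bounded region of space.

For negative coupling the solutions are static and have arbitrary topology. For positive coupling we rule out static horizon-free wormholes, without assuming spherical symmetry, and construct time-periodic ones. Topological censorship therefore fails in this theory.

## I. INTRODUCTION

A traversable wormhole [1] joins two asymptotically flat regions, or two distant parts of one, with no horizon in between. In general relativity, topological censorship [2] shows that this requires exotic matter.

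In conformal Weyl gravity (CG) [3], the stress-energy tensor is a multiple of the Bach tensor, and the argument of [2] does not apply. Lobo [4] found static spherical wormholes in CG that obey the energy conditions near the throat. Varieschi and Ault [5] enlarged this class, and found numerically that some members satisfy the averaged null condition on radial rays. Both papers take the coupling $\alpha$ to be positive. In [5] exotic matter reappeared at the junction with flat spacetime. Whether this can be avoided, and whether topological censorship holds in CG, were left open.

Hohmann et al. [6] later constructed vacuum wormholes, none of which has two asymptotically flat ends. Cadoni et al. [7] rescaled Minkowski spacetime. The lapse of their example is nondifferentiable at the throat if reflected, and unbounded on the second end if continued smoothly. The closest global example we know is implicit in [4]: the wormhole with constant shape and redshift functions satisfies all the energy conditions if the sign of $\alpha$ is reversed. Its matter extends to infinity, and it gives nothing for $\alpha>0$.

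Our results are the following.

**Theorem 1.** *Let $M$ be a closed connected three-manifold with $n\geq1$ points removed, and let $m_1,\dots,m_n$ be real numbers. In each case below there is a smooth globally hyperbolic solution of CG on $\mathbb R\times\Sigma$ that satisfies the null, weak, strong and dominant energy conditions everywhere. Far out on the $j$-th end of $M$ it is exactly Schwarzschild with mass $m_j$.*

*(a) For $\alpha<0$, one can take $\Sigma=M$, with the solution static, geodesically complete and free of horizons.*

*(b) For $\alpha>0$, one can take $\Sigma=M\#Y\#\cdots\#Y$, where $Y$ is a fixed closed hyperbolic manifold, with the solution time-periodic and free of horizons. It is static outside the summands $Y$.*

*(c) For $\alpha>0$, one can also take the solution to be static, with $\Sigma$ equal to $M$ minus finitely many closed balls bounded by black hole horizons.*

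**Theorem 2.** *For $\alpha>0$, a static, horizon-free, asymptotically flat solution satisfying the null energy condition is globally conformal to Minkowski spacetime.*

We prove Theorem 1 by implanting many tiny copies of one solution along a fine net, a strategy borrowed from Lohkamp's work on negative Ricci curvature [8]. Theorem 2 rests on a static counterpart of the zero-energy theorem of Boulware, Horowitz and Strominger [9].

Section II fixes the field equations. Section III treats static metrics, proves Theorem 2 and gives the implantation argument. Section IV builds the pieces to be implanted and proves Theorem 1. Conclusions are in Sect. V, and the linearized equations are derived in the Appendix.

## II. FIELD EQUATIONS AND ENERGY CONDITIONS

We use signature $(-,+,+,+)$, and spheres have positive curvature. Write $\mathcal C^2=C_{\lambda\mu\nu\kappa}C^{\lambda\mu\nu\kappa}$. The action $-\alpha\int\mathcal C^2dV$ gives

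$$
\frac12\int T^{\mu\nu}\delta g_{\mu\nu}\,dV=\alpha\,\delta\!\int\mathcal C^2\,dV. \tag{1}
$$

This is the equation $T_{\mu\nu}=4\alpha W_{\mu\nu}$ of [4,5]. As there, it defines the source of a given metric. The tensor $T$ is traceless and conserved. Under $g\to\Omega^2g$ its orthonormal components are multiplied by $\Omega^{-4}$, so the energy conditions are conformally invariant. Throughout,

$$
s=-\operatorname{sgn}\alpha .
$$

In terms of the lapse $N$, spatial metric $h$ and extrinsic curvature $K$, the electric and magnetic parts of the Weyl tensor satisfy the standard relations

$$
\mathcal C^2=8(|E|^2-|B|^2),\qquad
E_{ij}=\tfrac12\big[R_{ij}+N^{-1}\nabla_i\nabla_jN-\partial_tK_{ij}\big]^{\rm TF},\qquad
B=\operatorname{curl}K. \tag{2}
$$

Here TF denotes the trace-free part. The expressions for $E$ and $B$ are exact for static metrics, and hold to first order about $-dt^2+h$ when $h$ has constant curvature.

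For traceless $T$, the dominant energy condition (DEC) implies the other three conditions. In an orthonormal frame with $e_0$ along $\partial_t$, define the *margin*

$$
\mu(T)=\min_{|v|=|v'|=1}T(e_0+v,\,e_0+v'),
$$

where $v,v'$ are spatial. The DEC is equivalent to $\mu\geq0$. For diagonal $T$ one has $\mu=\rho-\max_i|p_i|$. As a minimum of linear functions, $\mu$ is positively homogeneous, Lipschitz and superadditive:

$$
\mu(T+T')\geq\mu(T)+\mu(T'). \tag{3}
$$

Since $T$ involves four derivatives of the metric, a positive margin on a compact set survives $C^4$-small perturbations. Below, $c$ and $C$ denote positive constants that may change from line to line, and cutoffs are smooth with values in $[0,1]$.

## III. STATIC GEOMETRIES IN CONFORMAL GRAVITY

### A. General form of the metric

A static metric is conformal to $-dt^2+h$, where $h$ is its optical metric. Let $R$ and $S$ be the scalar curvature and trace-free Ricci tensor of $h$. By (2), for $-N^2dt^2+h$ the integral of $\mathcal C^2$ per unit time is

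$$
2\int N\,\big|S+N^{-1}(\nabla\nabla N)^{\rm TF}\big|^2dv .
$$

Varying $N$ and $h$ at $N=1$, and using $\nabla^jS_{ij}=\frac16\nabla_iR$, we obtain

$$
\rho=-2\alpha\Big(|S|^2+\tfrac13\nabla^2R\Big),\qquad
\frac12\int T^{ij}\delta h_{ij}\,dv=2\alpha\,\delta\!\int|S|^2dv. \tag{4}
$$

In Theorem 2, "horizon-free and asymptotically flat" has the following meaning. The lapse is positive, and space is a connected manifold without boundary consisting of a compact set and finitely many ends, at least one. On each end $\partial^k(h_{ij}-\delta_{ij})=O(r^{-\tau-k})$ for $k\leq3$ and some $\tau>0$.

*Proof of Theorem 2.* Since $\nabla R=O(r^{-3-\tau})$, its flux at infinity vanishes, and (4) gives

$$
\int\rho\,dv=-2\alpha\int|S|^2dv .
$$

Tracelessness and the null condition give $4\rho=\sum_i(\rho+p_i)\geq0$. Hence $S=0$. Thus $h$ has constant curvature, which is zero by the decay. A complete flat manifold with a Euclidean end is $\mathbb R^3$, by the equality case of Bishop–Gromov volume comparison. ∎

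### B. Spherical symmetry

Setting $A=r^{-2}$ and $|dx|=|dl|/r^2$, we have

$$
-dt^2+dl^2+r^2d\Omega^2=A^{-1}\big(-A\,dt^2+A^{-1}dx^2+d\Omega^2\big). \tag{5}
$$

Primes denote $d/dx$. The field equations in this form are known [3,10,11], and we rederive them to fix signs.

Replace $dx$ by $f(x)\,dx$ in the bracket. This product metric has $\mathcal C^2=\frac43(1+\kappa)^2$, where $\kappa=-(A'/f)'/(2f)$. Vary $A$ and $f$ in $\frac43\int f(1+\kappa)^2dx$ at $f=1$, and restore the conformal factor. The result is

$$
\rho+p_r=-\frac{4\alpha}{3}A^3A'''',\qquad
p_r=\frac{\alpha}{3}A^2P,\qquad
p_l=\frac{\rho-p_r}{2}, \tag{6}
$$

where $p_r$ and $p_l$ are the radial and lateral pressures, and

$$
P=4-(A'')^2+2A'A''',\qquad P'=2A'A''''. \tag{7}
$$

The DEC reduces to $\rho\geq|p_r|$, and then $\mu\geq\frac12(\rho-|p_r|)$. In particular,

$$
\alpha A''''\leq0\ \text{ and }\ \alpha P\leq0\quad\Longrightarrow\quad\mu\geq0, \tag{8}
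$$

with $\mu>0$ wherever $A''''\neq0$.

These formulas explain the junction problem of [5]. On a two-ended asymptotically flat wormhole, $x$ has finite range, and $A\to0$, $A''\to2$ at both ends. If one end is exactly flat, then $A=x^2$ near it. The null condition fixes the sign of $A''''$, so $A''$ is monotone, hence constant. But $x^2$ cannot vanish at the other end. For either sign of $\alpha$, a static wormhole with a flat exterior and no exotic matter must therefore be nonspherical.

Our basic building block is

$$
h_s=\big(1+s|y|^{-1/2}\big)^8\,dy^2,\qquad y\in\mathbb R^3,\quad |y|>1. \tag{9}
$$

Its areal radius is $r=|y|(1+s|y|^{-1/2})^4$. With a dot for the outward proper derivative, $\dot r^2=1-z$, where $z=4s/\sqrt r$. Let $x$ increase inward from $x=0$ at infinity, so that $d/dx=-r^2d/dl$. Then

$$
A'=\frac{2\dot r}{r},\quad A''=2-\tfrac52z,\quad A'''=-\tfrac54r\dot rz,\quad
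A''''=\tfrac5{16}r^2z(2-z),\quad P=\tfrac54z(4-z). \tag{10}
$$

Equation (6) gives

$$
(\rho,p_r,p_l)=\frac{5|\alpha z|}{24r^4}\,(12-4z,\ 2z-8,\ 10-3z). \tag{11}
$$

Since $z\leq1$, the margin is positive for both signs of $\alpha$.

### C. Enforcing the energy conditions

A *seed* is a spacetime $\mathbb R\times X$ that satisfies the DEC and has an end $|y|\geq a_0$ on which the metric is exactly $-dt^2+h_s$. The rest of the seed need not be static.

**Proposition 3.** *Let $(M,h_0)$ be a connected Riemannian three-manifold, and let $\mathcal K\subset U$, with $\mathcal K$ compact and nonempty and $U$ open and relatively compact. Suppose that $-dt^2+h_0$ has $\mu\geq\mu_0>0$ on $U\setminus\mathcal K$, and $\mu\geq0$ outside $U$.*

*Given any seed, one can replace finitely many small balls in $U$ by equally scaled copies of the seed, truncated along its end, and modify $h_0$ on the rest of $U$, so that the resulting smooth metric satisfies the DEC everywhere.*

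No energy condition is assumed on $\mathcal K$.

*Proof.* For small $d$, choose a maximal $d$-separated set $\{p_i\}\subset\mathcal K$. It has at most $Cd^{-3}$ points, and every point of $\mathcal K$ is within distance $d$ of one of them. Let $r_i$ be the distance to $p_i$.

Fix $r_0$ smaller than the injectivity radius on $\mathcal K$ and the distance from $\mathcal K$ to $M\setminus U$. Let $\chi$ be a cutoff equal to one on $[0,r_0/2]$ and zero beyond $r_0$. Put

$$
f_i=\chi(r_i)\,r_i^{-1/2},\qquad u=d^4\sum_if_i,\qquad h=(1+su)^8h_0,\qquad
\sigma_k=d^4\sum_ir_i^{-1/2-k}. \tag{12}
$$

On $U$ we have $|\nabla^ku|\leq C\sigma_k$ for $k\leq4$. All constants in this proof are independent of $d$ and $i$.

Where $\sigma_0\leq\frac12$, expand the orthonormal components of the stress-energy tensor as

$$
T[h]=T[h_0]+Lu+\mathcal N(u).
$$

Here $L$ is a linear fourth-order operator. The remainder $\mathcal N$ is a finite sum, with bounded coefficients, of products $\nabla^{k_1}u\cdots\nabla^{k_j}u$ with $j\geq2$ and $k_1+\dots+k_j\leq4$.

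*The linear term.* In flat space, the leading order of (11) gives

$$
L\big(|y|^{-1/2}\big)=\tfrac53|\alpha|\,|y|^{-9/2}\operatorname{diag}(6,-4,5,5),
$$

whose margin is $\frac53|\alpha||y|^{-9/2}$. In normal coordinates at $p_i$, the leading coefficients of $L$ differ from the flat ones by $O(r_i)$, and the other coefficients are bounded. The same formula therefore holds for $Lf_i$ with an error $O(r_i^{-7/2})$. Hence $\mu(Lf_i)\geq c\,r_i^{-9/2}-C$ on $U$. Summing with (3),

$$
\mu(Lu)\geq c\,\sigma_4-Cd .
$$

*The remainder.* Hölder's inequality gives $\sigma_k\leq\sigma_0^{1-k/4}\sigma_4^{k/4}$. Also $\sigma_0\leq C\sigma_4$, because $U$ is bounded. Each product in $\mathcal N$ is thus at most $C\sigma_0\sigma_4$, and

$$
\mu[h]\geq\mu[h_0]+(c-C\sigma_0)\,\sigma_4-Cd. \tag{13}
$$

*Away from the centers.* Set $\varepsilon=d^8$. At any point, at most one $r_i$ is less than $d/2$. Outside the balls $r_i<a\varepsilon$ we therefore have

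$$
\sigma_0\leq a^{-1/2}+Cd^{1/2}.
$$

Fix $a\geq a_0$ so large that, for small $d$, we have $\sigma_0\leq\frac12$ and the coefficient of $\sigma_4$ in (13) is at least $c/2$. On $U\setminus\mathcal K$ this gives $\mu[h]\geq\mu_0-Cd$. On $\mathcal K$ we have $\sigma_4\geq d^{-1/2}$, so $\mu[h]\geq\frac c2d^{-1/2}-C$. Both bounds are positive for small $d$.

*Near the centers.* Let $y$ be normal coordinates at $p_i$ divided by $\varepsilon$, and rescale $t$ likewise. On $a\leq|y|\leq4a$ we have $d^4f_i=|y|^{-1/2}$. The sum of the other terms of $u$ is $O(d^{1/2})$, together with its $y$-derivatives. Hence $\varepsilon^{-2}h\to h_s$ in $C^4$ on this annulus, uniformly in $i$.

Use $h$ for $|y|\geq3a$, use the seed metric multiplied by $\varepsilon^2$ inside $|y|=2a$, and interpolate with a fixed cutoff. The rescaled interpolation also tends to $h_s$ in $C^4$. By (11) its margin is positive for small $d$. ∎

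The proof also gives $u=O(d^{1/2})$ outside the balls $r_i<d^7$, whose diameters sum to $O(d^4)$. Away from these balls, the prescribed metric $h_0$ is reproduced uniformly to any accuracy.

## IV. SPECIFIC SEEDS AND THE RESULTING WORMHOLES

### A. Solutions with $\alpha<0$

**Lemma 4.** *For $\alpha<0$ there is a seed $-dt^2+h$ with $X\cong\mathbb R^3$.*

*Proof.* For $s=1$, the metric (9) extends to all $y\neq0$ and is invariant under $y\to y/|y|^2$. It is the Morris–Thorne wormhole with shape function $b(r)=4\sqrt r$. By (11) it is a seed with two identical ends. We close one of them with a Berger sphere.

Consider the metric $a_1^2(\theta_1^2+\theta_2^2)+a_3^2\theta_3^2$ on $S^3$, where $d\theta_3=\theta_1\wedge\theta_2$ and cyclically. Its Ricci eigenvalues are $a_1^{-2}-a_3^2/(2a_1^4)$, twice, and $a_3^2/(2a_1^4)$. Thus

$$
\mathcal E=\int|S|^2dv=\text{const}\cdot a_3\,(a_1^2-a_3^2)^2\,a_1^{-6}.
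$$

By symmetry, $T$ is constant and diagonal, with $p_1=p_2$. For $a_3\neq a_1$, Eq. (4) gives $\rho=-2\alpha|S|^2>0$ and

$$
p_3=-\rho\,\frac{\partial\ln\mathcal E}{\partial\ln a_3}
=\rho\Big(\frac{4a_3^2}{a_1^2-a_3^2}-1\Big).
$$

At $a_3=a_1/2$ we get $p_3=\rho/3$, and tracelessness gives $p_1=p_2=\rho/3$. The margin is positive. (Berger spheres are known to provide critical points of quadratic curvature functionals [12].)

Apply Proposition 3 with $U=S^3$, with $\mathcal K$ a single point, and with the two-ended seed. The result is diffeomorphic to $\mathbb R^3$. After a constant rescaling, its remaining end is (9). ∎

### B. Static solutions with $\alpha>0$

For $s=-1$, Eq. (10) gives $A'>0$, $A''>2$, $A'''>0$, $A''''<0$ and $P<0$. Keep this profile for $0<x\leq x_1$, with $x_1$ small. Continue it by prescribing a smooth $A''''\leq0$ that vanishes for $x\geq x_1+1$, with its integral chosen so that $A'''(x_1+1)=-1$.

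On $[x_1,x_1+1]$ we have $A'''\geq-1$, so $A''>1$ and $A'>0$. By (7), $P$ stays negative. Beyond $x_1+1$, $P$ is a constant $P_0<0$, and $A$ is a cubic whose Taylor coefficients at $x_1+1$ have signs $(+,+,+,-)$. By Descartes' rule it has exactly one zero $x_H>x_1+1$, which is simple.

By (8), the region $0<x<x_H$ is a seed, which we call the *black hole seed*. Near $x_H$ it is conformal to Riegert's charged solution [10]. The bracket in (5) extends analytically through a nondegenerate Killing horizon there.

To remove the horizon, we first modify this seed.

**Lemma 5.** *For $\alpha>0$ there is a spherical seed $-dt^2+h$ whose second end has the form*

$$
h=dl^2+\sinh^2l\,d\Omega^2+\gamma,\qquad
|\nabla^k\gamma|\leq Ce^{-l}\quad(k\leq4),\qquad \mu\geq ce^{-l}, \tag{14}
$$

*for large $l$, up to a constant rescaling. Norms and derivatives refer to the hyperbolic metric.*

*Proof.* Choose $\xi_0,k_0>0$ such that $A$ is cubic on $[x_H-2\xi_0,x_H]$ and $k_0<-A'<\frac54k_0$ there. Let $\chi$ be a cutoff equal to one on $[0,\xi_0/2]$ and zero beyond $\xi_0$. Define

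$$
\beta(\xi)=\frac16\int_\xi^\infty(v-\xi)^3\chi(v)\,v^{-5/2}\,dv .
$$

Then $d^4\beta/d\xi^4=\chi\xi^{-5/2}$, the first derivative of $\beta$ is bounded, and $0<\beta(0)<\infty$. Near zero, $\beta$ is $\frac{16}9\xi^{3/2}$ plus a cubic.

For $x_*$ slightly below $x_H$, put

$$
\xi=x_*-x,\qquad \eta=A(x_*)/\beta(0),\qquad \tilde A=A-\eta\beta(\xi).
$$

Then $\tilde A$ vanishes at $\xi=0$, and $\eta\to0$ as $x_*\to x_H$. For small $\eta$ we have $k_0\leq d\tilde A/d\xi\leq\frac54k_0$ on $(0,\xi_0]$, so $\tilde A\geq k_0\xi$. Integrating (7),

$$
\tilde P(\xi)=P_0+2\eta\int_\xi^{\xi_0}\frac{d\tilde A}{dv}\,\chi\,v^{-5/2}dv
\leq P_0+\tfrac53k_0\eta\,\xi^{-3/2}.
$$

For $\xi_0/2\leq\xi\leq\xi_0$ this is negative when $\eta$ is small, and (8) applies. For $\xi\leq\xi_0/2$ we have $2\tilde A|\tilde A''''|\geq2k_0\eta\,\xi^{-3/2}$. By (6),

$$
\rho-p_r=\tfrac{2\alpha}3\tilde A^2\big(2\tilde A|\tilde A''''|-\tilde P\big)\geq c\,\xi^{1/2},
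\qquad \rho+p_r\geq c\,\xi^{1/2}.
$$

Thus the DEC holds everywhere, and $\mu\geq c\,\xi^{1/2}$ near $\xi=0$.

There $\tilde A$ is a polynomial in $w=\xi^{1/2}$. After a constant rescaling, $\tilde A=2w^2(1+O(w))$. The relation $dl=-d\xi/\tilde A$ gives $dw/dl=-w(1+O(w))$. Hence $w$ is a smooth function of $e^{-l}$ with a simple zero at the origin. Shifting $l$, we obtain $\tilde A^{-1}=\sinh^2l\,(1+O(e^{-l}))$, with the same bound on all $l$-derivatives of the relative error. This proves (14). ∎

### C. Time-periodic solutions with $\alpha>0$

We now close the end (14) with a compact hyperbolic manifold. By Theorem 2 this cannot be done statically. Instead we use the vector modes of Weyl gravity, which are ghosts for this sign of the coupling [13]. On a closed space their negative energy must be balanced by positive matter energy, as in the theory of linearization stability [14].

**Lemma 6.** *Let $\alpha>0$. There is a closed hyperbolic manifold $(Y_1,h)$ such that $\bar g=-dt^2+h$ has smooth time-periodic perturbations, arbitrarily small in $C^4$, with $\mu>0$ everywhere.*

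*Proof.* Let $\Delta\geq0$ denote the Hodge Laplacian.

*Step 1: a nonresonant mode.* Every element of $Sp(4,\mathbb Z)$ is induced by a pseudo-Anosov map of the genus-two surface [15]. The mapping torus of such a map is hyperbolic [16]. Let $Y_0$ be the mapping torus of one whose action on first cohomology has square $-1$, and hence eigenvalues $\pm i$.

For $|\zeta|=1$, a $\zeta$-form is a complex form on the infinite cyclic cover of $Y_0$ that the deck generator multiplies by $\zeta$. Let $\lambda(\zeta)$ be the lowest eigenvalue of $\Delta$ on $\zeta$-one-forms. It is continuous in $\zeta$, by the min-max principle.

Hodge theory and the Wang exact sequence show that, for $\zeta\neq1$, a nonzero harmonic $\zeta$-one-form exists exactly when $\zeta$ is an eigenvalue of the monodromy. Thus, for $\zeta\neq1$,

$$
\lambda(\zeta)=0\iff\zeta=\pm i .
$$

Take a root of unity $\zeta\neq i$ close to $i$, and put $\omega^2=\lambda(\zeta)>0$. As $\zeta\to i$, we have $\omega\to0$ and $\lambda(\zeta^{\pm2})\to\lambda(-1)>0$. The lowest eigenvalue on $\zeta$-functions also stays away from zero. We can therefore arrange that:

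(i) $\omega^2$ is not an eigenvalue on $\zeta$-functions;

(ii) $4\omega^2$ is not an eigenvalue on one-forms of type $1$, $\zeta^2$ or $\zeta^{-2}$.

For type $1$ it suffices that $4\omega^2$ lie below the first positive eigenvalue on $Y_0$.

Let $v$ be a $\zeta$-eigenform with eigenvalue $\omega^2$. Its divergence is a $\zeta$-function satisfying the same eigenvalue equation, so it vanishes by (i). The form $v$ descends to a finite cyclic cover $Y_1$ of $Y_0$. Put $V=\operatorname{Re}v$, which is nonzero because $\zeta\neq\bar\zeta$.

*Step 2: the energy of the mode.* Let $L$ now denote the linearization of $T$ at the conformally flat metric $\bar g$, and set

$$
q_1=2\sin(\omega t)\,V_i\,dx^idt .
$$

By the Appendix, $Lq_1=0$. Hence $T[\bar g+\epsilon q_1]=\epsilon^2Q+O(\epsilon^3)$, where $Q$ is traceless and conserved with respect to $\bar g$.

For constant $N$, consider $-N^2dt^2+h+\epsilon Nq_1$. In the time $Nt$ the mode has frequency $\omega/N$. By (A1), over one period,

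$$
\int\mathcal C^2dV=\epsilon^2c_0\,(N^{-1}-N)+O(\epsilon^3),\qquad
c_0=\pi\omega(\omega^2+4)\|V\|_{L^2}^2 .
$$

Differentiate at $N=1$ and use (1). At order $\epsilon^2$ this gives

$$
\int Q^{00}dV=2\alpha c_0>0 .
$$

Let $\rho_0>0$ be the spacetime average of $Q^{00}$.

*Step 3: the second-order correction.* We solve

$$
Lq_2=J,\qquad J=\rho_0\big(dt^2+\tfrac13h\big)-Q .
$$

The tensor $J$ is traceless and conserved. Since $Q$ is quadratic in $q_1$, $J$ contains only the frequencies $0$ and $2\omega$, and only the deck types $1$ and $\zeta^{\pm2}$. It suffices to solve the three equations (A2).

By conservation, the spatial integral of $J^{00}$ is constant in time. It is zero by the choice of $\rho_0$, so the scalar equation is solvable.

Both $q_1$ and $J$ are invariant under $t\to-t$. Hence $J^{0i}$ is odd in $t$ and has only the frequency $2\omega$. The vector equation is then solvable by (ii).

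At frequency $\nu$, the tensor operator is a nonzero multiple of $(D-\nu^2)^2+4\nu^2$. It is invertible for every real $\nu$, since $D\geq1$.

The solution $q_2$ is periodic, and smooth by elliptic regularity. Finally,

$$
T[\bar g+\epsilon q_1+\epsilon^2q_2]=\epsilon^2\rho_0\big(dt^2+\tfrac13h\big)+O(\epsilon^3).
$$

Its margin is $\frac23\rho_0\epsilon^2+O(\epsilon^3)$, uniformly in space and time. ∎

**Lemma 7.** *For $\alpha>0$ there is a time-periodic seed whose space is a closed hyperbolic manifold $Y$ with one point removed. Its metric is uniformly close to one of the form $-dt^2+h$, with $h$ complete and independent of $t$.*

*Proof.* Fix $l_0$ so large that (14) holds and $\gamma$ is small for $l\geq l_0$. Let $\bar g+q$ be a metric from Lemma 6, with margin at least $\mu_1>0$. Passing to a finite cover changes neither $\mu_1$ nor the $C^4$ norm $\|q\|$.

Finitely generated linear groups are residually finite [17]. Hence, for every $l_1>l_0+1$, some finite cover $Y$ of $Y_1$ contains an embedded hyperbolic ball of radius $l_1+2$. Let $l$ be the distance from its center.

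Replace the region $l\leq l_0$ by the part $l\leq l_0$ of the seed in Lemma 5, which includes the end (9). On the rest of $Y$ use

$$
g=\bar g+\chi_1(l)\,q+\chi_2(l)\,\gamma .
$$

Here $\chi_1$ rises from zero to one on $[l_0,l_0+1]$, and $\chi_2$ falls from one to zero on $[l_1,l_1+1]$. Both are translates of fixed profiles.

Obtain orthonormal frames from those of $\bar g$ by the Gram–Schmidt process, starting with $\partial_t$. The components of $T$ are then a smooth function $F$ of the perturbation and its first four covariant derivatives. By local homogeneity, $F$ is the same at every point. Since $F(0)=0$, small arguments $j,j'$ satisfy

$$
|F(j+j')-F(j)-F(j')|\leq C|j||j'| .
$$

Using this with (3) and (14) in the middle zone, and the Lipschitz bound on $F$ in the two cutoff zones, we find

$$
\mu[g]\geq
\begin{cases}
ce^{-l_0-1}-C\|q\|, & l_0\leq l\leq l_0+1,\\
\mu_1+(c-C\|q\|)\,e^{-l}, & l_0+1\leq l\leq l_1,\\
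\mu_1-Ce^{-l_1}, & l_1\leq l\leq l_1+1 .
\end{cases}
$$

The constants do not depend on $q$, $l_1$ or the cover. First choose $q$ small, which fixes $\mu_1$. Then choose $l_1$ large, and finally choose $Y$. All three bounds are then positive. Elsewhere $g$ is one of the two original metrics. Undoing the constant rescaling of Lemma 5 completes the proof. ∎

### D. The junction with the exterior

*Proof of Theorem 1.* On the $j$-th end of $M$, use the optical metric (5) with

$$
A=x^2-2m_jx^3+s\,\beta_0(x).
$$

Here $\beta_0$ is smooth, vanishes for $x\leq x_1$, and has $\beta_0''''>0$ for $x>x_1$. Take $x_1$ small and $x_2$ slightly larger, so that $A,A'>0$ on $(0,x_2]$.

For $x\leq x_1$ the metric is conformal to Schwarzschild with radius $1/x$, and $P=0$. For $x_1<x\leq x_2$ we have $\alpha A''''<0$, and (7) gives $\alpha P<0$. By (8), the margin is positive there.

Extend these ends by any Riemannian metric $h_0$ on $M$. Choose $x_1<x_3<x_4<x_2$. Let $U$ be the complement of the regions $x\leq x_3$, and $\mathcal K$ the complement of the regions $x<x_4$. The hypotheses of Proposition 3 hold. Apply it with the seed of Lemma 4 in case (a), that of Lemma 7 in case (b), and the black hole seed in case (c). All copies have the same scale, so in case (b) they have a common period.

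The resulting metric satisfies the DEC. It is equal, or uniformly close, to $-dt^2+h$ with $h$ complete. Causal curves therefore have bounded $h$-speed, and the slices of constant $t$ are Cauchy surfaces. Any spatial path traversed slowly enough is timelike. In cases (a) and (b), every event can thus send signals to every end and receive signals from it, so there are no horizons.

Finally, multiply the metric by $N^2$, where $N>0$ is independent of $t$ and equals $\sqrt A/x$ far out on each end of $M$. This preserves the energy conditions and the causal structure, and makes those ends exactly Schwarzschild.

In case (c), also take $N=\sqrt A$ near each $x_H$. This restores the regular horizons of Sect. IV B. In case (a), $N$ is bounded above and away from zero. Conservation of the Killing energy then bounds the velocity of each geodesic with respect to its affine parameter, which gives geodesic completeness. ∎

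## V. CONCLUSIONS

Taking $M=\mathbb R\times S^2$ and $m_1=m_2=0$ in Theorem 1 answers the junction question of [5]. For either sign of $\alpha$, a traversable wormhole can be joined smoothly to flat spacetime with no exotic matter anywhere. Since both mouths have exactly flat surroundings, they can also be placed arbitrarily far apart in a single Minkowski spacetime, giving a shortcut.

These spacetimes are globally hyperbolic, and they satisfy the averaged null condition on every null geodesic. They are therefore counterexamples to topological censorship in CG. Theorems 1(a) and 2 also settle the static horizon-free problem: every topology occurs for $\alpha<0$, and only the conformal class of Minkowski spacetime occurs for $\alpha>0$.

As in [4,5], the matter is specified through its conserved stress-energy tensor. We have not derived it from a matter Lagrangian or studied stability, and the implanted regions have large curvature. For $\alpha>0$, it remains open whether horizon-free solutions can be stationary, and whether the hyperbolic summands can be omitted.

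## APPENDIX: LINEARIZED EQUATIONS ON A HYPERBOLIC BACKGROUND

Linearized CG on Robertson–Walker backgrounds is treated in [18]. We derive the form needed here. Let $h$ have curvature $-1$ on a closed oriented manifold, and perturb $-dt^2+h$ by

$$
q=-2\phi\,dt^2+2V_i\,dx^idt+\psi_{ij}\,dx^idx^j ,
$$

with $V$ divergence-free and $\psi$ transverse and traceless (TT). Put $D=-\nabla^2-2$ on TT tensors. Then $\delta S=\frac12D\psi$ and $K_{ij}=\frac12\partial_t\psi_{ij}-\nabla_{(i}V_{j)}$. Equation (2) gives

$$
E_{ij}=\tfrac12(\nabla_i\nabla_j\phi)^{\rm TF}+\tfrac12\nabla_{(i}\partial_tV_{j)}+\tfrac14(D-\partial_t^2)\psi_{ij},
$$

$$
B_{ij}=\tfrac12(\operatorname{curl}\partial_t\psi)_{ij}-\tfrac12\nabla_{(i}(\operatorname{curl}V)_{j)} .
$$

Integration by parts shows that the scalar, vector and tensor terms are mutually orthogonal, and that

$$
\int|(\nabla\nabla\phi)^{\rm TF}|^2=\tfrac23\int\phi\,\Delta(\Delta+3)\phi,\qquad
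\int|\nabla_{(i}V_{j)}|^2=\tfrac12\int V\cdot(\Delta+4)V,
$$

$$
\int|\operatorname{curl}\psi|^2=\int\psi\cdot(D-1)\psi .
$$

The last identity shows that $D\geq1$. Since $\operatorname{curl}^2V=\Delta V$, the quadratic part of $\int\mathcal C^2dV$ for periodic perturbations is

$$
\int\Big\{\tfrac43\phi\,\Delta(\Delta+3)\phi
-V\cdot(\Delta+4)(\partial_t^2+\Delta)V
+\tfrac12\psi\cdot\big[(D+\partial_t^2)^2-4\partial_t^2\big]\psi\Big\}\,dv\,dt. \tag{A1}
$$

By (1), the tensor $J=Lq$ satisfies

$$
\begin{aligned}
J^{00}&=-\tfrac83\alpha\,\Delta(\Delta+3)\phi,\\
(J^{0i})_{\text{div-free}}&=-2\alpha\,(\Delta+4)(\partial_t^2+\Delta)V^i,\\
(J^{ij})_{\rm TT}&=2\alpha\,\big[(D+\partial_t^2)^2-4\partial_t^2\big]\psi^{ij},
\end{aligned} \tag{A2}
$$

where the subscripts denote $L^2$ projections.

A traceless conserved tensor is determined by these three parts. Indeed, suppose they vanish. Conservation makes $J^{0i}$ divergence-free, hence zero. Conservation and tracelessness then make $J^{ij}$ TT, hence zero. For traceless conserved $J$, the equation $Lq=J$ is therefore equivalent to (A2).
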